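# Uniqueness in inverse acoustic and electromagnetic scattering by bodies of revolution with phaseless far-field data at a fixed frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether an obstacle is determined by the modulus of its far-field pattern at one frequency when the incident fields are single plane waves. Such data cannot detect translations. We prove that there is no other ambiguity for a sound-soft or sound-hard body of revolution with a $C^2$ boundary. The frequency is arbitrary, and the body may be non-convex and have holes or several components. It is determined among all $C^2$ obstacles with the same boundary condition, symmetric or not. No superposition of incident waves and no reference scatterer is used. We also show that a perfectly conducting body of revolution with a nondegenerate equator is determined up to translation by far-field intensities in one polarization.

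## 1. Introduction

Inverse scattering seeks the shape of an object from the waves it scatters. If the complex far-field pattern $u^\infty(\hat x,d)$ is known at one frequency for all observation directions $\hat x$ and incident directions $d$, uniqueness is classical [4]. Many detectors, however, record only the differential cross section $|u^\infty|^2$. This quantity is unchanged when the obstacle is translated [9]. The basic question of phaseless inverse scattering is whether it determines everything else. For the quantum version of this question see [3, Chapter X].

Most uniqueness theorems avoid the question by arranging for the unknown wave to interfere with another one. Xu, Zhang and Zhang used superpositions of two plane waves [16], and of two point sources or dipoles with near-field measurements [17]. Known reference scatterers are added in [18, 19]. In the near field the incident wave can itself serve as the reference, as in the work of Novikov [13] and of Wang and Liao [14].

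Much less is available without interference. There are results for sound-soft balls [11] and for convex obstacles in the high-frequency limit [12]. Conservation of energy alone does not fix the phase, as Crichton's example shows [6]. For spherically symmetric entire amplitudes the possible ambiguities were analysed by Itzykson and Martin [8].

In this paper we answer the question for all $C^2$ bodies of revolution (Theorem 3.1). These are standard targets in computation [2]. Their symmetry does not make uniqueness automatic: piecewise smooth bodies of revolution can share the complex far-field pattern of one plane wave [7].

The proof has two parts. We continue the amplitude to complex directions and regard it as an entire function $f$ of an azimuthal variable. Then $f$ has order $1/2$, while its absorptive part $g$ has order at most $1/4$. The idea of exploiting such a gap is due to Itzykson and Martin [8]. We develop it into an exact identity $f_1g_2=f_2g_1$ for two obstacles with the same data, and this identity determines the convex hull.

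The second part reaches the boundary inside the hull. The two obstacles must coincide near certain circles. This makes $g_2/g_1$ exponentially close to $1$ in one complex region, and the identity carries the estimate back to real directions. Unitarity then expresses the high modes of the amplitude as operator square roots of their absorptive parts. This improves the estimate enough to force equality.

The first part also applies to Maxwell's equations, where it leads to Theorem 4.1. We know of no earlier uniqueness theorem from these data that covers arbitrary profiles. We do not settle the problem for obstacles without symmetry.

Section 2 describes the direct problems. Sections 3 and 4 treat the acoustic and electromagnetic inverse problems, and Section 5 concludes.

## 2. The direct scattering problems

An *obstacle* is a nonempty bounded open set $D\subset\mathbb R^3$ with a $C^2$ boundary and connected exterior. It is a *body of revolution* if it is invariant under all rotations about some line. By scaling we take the wave number to be $1$.

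Let $B=\{|x|<R\}$ contain the closures of the obstacles considered, and put $\Omega=B\setminus\overline D$. We use cylindrical coordinates $(r,\theta,x_3)$ and write $Q_\phi$ for the rotation through $\phi$ about the axis $\mathbf e_3$. A function has *index* $m$ if $v\circ Q_\phi=e^{im\phi}v$. The $L^2(U)$ norm is $\|\cdot\|_U$, and $C,c$ denote positive constants. Finally,
$$\Sigma=\{z\in\mathbb C^3:z\cdot z=1\},\qquad h_z(x)=e^{iz\cdot x}.$$

### 2.1. The acoustic case

Let $h$ solve $\Delta h+h=0$ near $\overline D$. Its scattered field $v$ is the radiating solution outside $D$ for which $u=h+v$ satisfies $u=0$ (sound-soft) or $\partial_\nu u=0$ (sound-hard) on $\partial D$. We put $\sigma=-1$ in the first case and $\sigma=1$ in the second. The problem is well posed, with $\|v\|_{H^1(\Omega)}\le C\|h\|_{H^1(D)}$.

The bilinear form
$$\mathcal A(h',h)=\int_{\partial D}(v\,\partial_\nu h'-h'\partial_\nu v)\,ds$$
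is symmetric. If $v'$ is the scattered field of $h'$, Green's formula gives
$$v^\infty(\hat x)=\frac{\mathcal A(h_{-\hat x},h)}{4\pi},\qquad \mathcal A(\overline{h'},h)-\overline{\mathcal A(\bar h,h')}=2i\int_{\mathbb S^2}v^\infty\,\overline{v'^{\infty}}\,ds.\tag{2.1}$$
We call $A(z,w)=\mathcal A(h_z,h_w)$ the *amplitude*. Thus $4\pi u^\infty(\hat x,d)=A(-\hat x,d)$.

Let $\Lambda$ be the outgoing Dirichlet-to-Neumann map on $\partial B$. Its eigenvalue $\Lambda_l$ on spherical harmonics of degree $l$ satisfies $|\Lambda_l|\le C(l+1)$, $\operatorname{Re}\Lambda_l\le0$ and $\operatorname{Im}\Lambda_l\to0$. Set
$$q_D(v,\psi)=\int_D(\nabla v\cdot\nabla\psi-v\psi),\qquad q_\Omega(v,\psi)=\int_\Omega(\nabla v\cdot\nabla\psi-v\psi)-\int_{\partial B}\psi\,\Lambda v .$$
The scattered field is characterized by
$$\begin{aligned}&v=-h\text{ on }\partial D,\quad q_\Omega(v,\psi)=0\ \text{ whenever }\psi|_{\partial D}=0&&\text{(sound-soft)},\\ &q_\Omega(v,\psi)=q_D(h,\psi)\ \text{ for all }\psi\in H^1(B)&&\text{(sound-hard)}.\end{aligned}\tag{2.2}$$
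Since $q_\Omega(v,\psi)=-\int_{\partial D}\psi\,\partial_\nu v$, in both cases
$$\sigma\mathcal A(h',h)=q_D(h,h')+q_\Omega(v,v'),\tag{2.3}$$
$$\sigma\operatorname{Re}\mathcal A(\bar h,h)=q_D(h,\bar h)+\operatorname{Re}q_\Omega(v,\bar v)\ge\|\nabla h\|_D^2-\|h\|_D^2+\|\nabla v\|_\Omega^2-\|v\|_\Omega^2.\tag{2.4}$$

Now let $D$ be a body of revolution about the $x_3$-axis. For $m\ge0$ and $a\in\mathbb C$ define
$$\mathcal J_m(s)=\sum_{l\ge0}\frac{(-s/4)^l}{l!\,(m+1)\cdots(m+l)},\qquad \varphi_{m,a}=r^m\mathcal J_m\big((1-a^2)r^2\big)e^{iax_3},\qquad h^\pm_{m,a}=\varphi_{m,a}e^{\pm im\theta}.$$
With $z_\pm=z_1\pm iz_2$ and $a=z_3$,
$$h_z=\varphi_{0,a}+\sum_{m\ge1}\frac{(i/2)^m}{m!}\big(z_-^mh^+_{m,a}+z_+^mh^-_{m,a}\big).\tag{2.5}$$
Put
$$A_m(a,b)=\mathcal A(h^-_{m,a},h^+_{m,b}),\qquad I_m(a,b)=\frac1{2i}\Big(A_m(a,b)-\overline{A_m(-\bar a,-\bar b)}\Big).$$
Both are symmetric in $a,b$, because $D$ is also invariant under $x_2\mapsto-x_2$.

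For $z,w\in\Sigma$ let $a=z_3$, $b=w_3$ and
$$\xi=-\tfrac14z_-w_+,\qquad \xi'=-\tfrac14z_+w_-,\qquad t=\xi+\xi'=-\tfrac12(z_1w_1+z_2w_2).$$
As $\xi\xi'=(1-a^2)(1-b^2)/16$, each $\xi^m+\xi'^m$ is a real polynomial in $t,a^2,b^2$. Define
$$f(t,a,b)=A_0+\sum_{m\ge1}\frac{\xi^m+\xi'^m}{m!^2}A_m,\qquad g(t,a,b)=I_0+\sum_{m\ge1}\frac{\xi^m+\xi'^m}{m!^2}I_m.\tag{2.6}$$
By (2.5), $A(z,w)=f(t,a,b)$. By (2.1) and (2.5),
$$I_m(a,b)=\int_{-1}^1A_m(s,b)\overline{A_m(s,-\bar a)}\,\varpi_m(s)\,ds,\qquad \varpi_m(s)=\frac{(1-s^2)^m}{8\pi\,4^m\,m!^2}.\tag{2.7}$$
We write $S(\varrho,y)=\sup_D(\varrho r-yx_3)$ and $r_0=\sup_Dr$.

**Lemma 2.1.** *(i) For every obstacle, $A$ is symmetric and holomorphic on $\Sigma^2$, and $|A|\le Ce^{C(|z|+|w|)}$. Translating $D$ by $x_*$ multiplies $A$ by $e^{ix_*\cdot(z+w)}$. We have $\operatorname{Im}A(-d,d)>0$ for real unit vectors $d\perp\mathbf e_3$, and $A$ determines $D$.*

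*(ii) For a body of revolution, $I_m(iy,iy)\ge0$ for real $y$, and*
$$|A_m(a,b)|+m!^2|I_m(a,b)|\le C^{m+1}e^{C(|a|+|b|)}.$$
*Thus $f$ and $g$ are entire, of orders at most $1/2$ and $1/4$ in $t$, locally uniformly in $(a,b)$.*

*(iii) For a body of revolution, fix $\varrho\ge0$ and $y\in\mathbb R$, not both zero, and let $t_\tau=\tau^2\varrho^2+(1+\tau^2y^2)/2$. As $\tau\to+\infty$ and $t\to+\infty$,*
$$\log|f(t_\tau,i\tau y,i\tau y)|=2\tau S(\varrho,y)+o(\tau),\qquad \sigma\operatorname{Re}f(t,0,0)=e^{(2r_0+o(1))\sqrt t}.$$

*Proof.* The bounds follow from well-posedness, the inequality $|\mathcal J_m(s)|\le e^{|s|^{1/2}}$ and (2.7). The positivity statements follow from (2.1), since a plane wave does not satisfy the boundary condition. The translation rule is immediate, and $A$ determines $D$ by [4, Theorem 5.6].

For (iii) take $z=\big((1+\tau^2\varrho^2+\tau^2y^2)^{1/2},i\tau\varrho,i\tau y\big)$. Then $f(t_\tau,i\tau y,i\tau y)=\mathcal A(\bar h_z,h_z)$. The functions $h_z/\|h_z\|_{H^1(D)}$ tend to $0$ in $L^2(D)$, hence weakly in $H^1(D)$. Their scattered fields therefore tend to $0$ in $L^2(\Omega)$. By (2.4), both $\sigma\operatorname{Re}\mathcal A(\bar h_z,h_z)$ and $|\mathcal A(\bar h_z,h_z)|$ are comparable to $\|h_z\|^2_{H^1(D)}=e^{2\tau S(\varrho,y)+o(\tau)}$. ∎

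### 2.2. The electromagnetic case

Let $D$ be a perfect conductor, and let $\operatorname{curl}\operatorname{curl}E=E$ near $\overline D$. The scattered field $E^s$ solves the same equation outside $D$. It satisfies the Silver–Müller condition and $\nu\times(E+E^s)=0$ on $\partial D$, and it depends boundedly on $E\in H(\operatorname{curl},D)$. The form
$$\mathcal M(E',E)=\int_{\partial D}\nu\cdot(E^s\times\operatorname{curl}E'-E'\times\operatorname{curl}E^s)\,ds$$
is symmetric and satisfies the second identity in (2.1). Also $4\pi\,\mathbf q\cdot E^\infty(\hat x)=\mathcal M(\mathbf q\,h_{-\hat x},E)$ for $\mathbf q\perp\hat x$.

For a scalar solution $h$ put $E_h=\operatorname{curl}\operatorname{curl}(h\mathbf e_3)$, and set $\mathcal A(h',h)=\mathcal M(E_{h'},E_h)$. Define $A,A_m,I_m,f,g$ from this form as before. Then $A(-\hat x,d)=4\pi\,\mathbf e_3\cdot E^\infty(\hat x,d)$, where $E^\infty(\cdot,d)$ is the far-field pattern for the incident wave $(\mathbf e_3-d_3d)e^{id\cdot x}$.

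**Lemma 2.2.** *Let $E_n$ be incident fields with $\|E_n\|_D^2+\|\operatorname{curl}E_n\|_D^2=1$. If $\|\operatorname{curl}E_n\|_D\to0$, then $\liminf\operatorname{Re}\mathcal M(\bar E_n,E_n)\ge1$. If $\|E_n\|_D\to0$, then $\limsup\operatorname{Re}\mathcal M(\bar E_n,E_n)\le-1$.*

*Proof.* In both cases the equation shows that $E_n\to0$ weakly in $H(\operatorname{curl},D)$. So $E_n^s\to0$ weakly in $H(\operatorname{curl},\Omega)$, and smoothly away from $\overline D$. Integration by parts gives
$$\mathcal M(\bar E_n,E_n)=\|E_n\|_D^2-\|\operatorname{curl}E_n\|_D^2+\|E_n^s\|_\Omega^2-\|\operatorname{curl}E_n^s\|_\Omega^2+o(1).$$
We use Gaffney's inequality [1]: on a bounded $C^2$ domain, a field $V$ with vanishing normal trace or vanishing tangential trace satisfies
$$\|V\|_{H^1}\le C(\|V\|+\|\operatorname{curl}V\|+\|\operatorname{div}V\|).\tag{2.8}$$

In the first case, the normal trace of $\operatorname{curl}E_n^s$ tends to $0$ in $H^{-1/2}(\partial\Omega)$. Subtract the harmonic gradient with this trace, which tends to $0$ in $L^2$. The remainder is bounded in $H^1$ and tends weakly to $0$. Hence $\|\operatorname{curl}E_n^s\|_\Omega\to0$.

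In the second case, extend $E_n$ across $\partial D$ by reflection, add $E_n^s$, and cut off near $\partial B$. The result has zero tangential trace and bounded curl, and its divergence tends to $0$ in $H^{-1}(\Omega)$. Subtracting the gradient of an $H_0^1$ function and arguing as before gives $\|E_n^s\|_\Omega\to0$. ∎

**Lemma 2.3.** *Lemma 2.1 holds for perfect conductors, with $\sigma=-1$.*

*Proof.* Three points need a new argument.

In (ii), $I_m(a,b)$ is the inner product of the far fields produced by $h^+_{m,b}$ and $h^+_{m,-\bar a}$. In the far-field integral, only the terms of (2.5) whose index is within $1$ of $-m$ contribute. So each far field carries a factor $O(C^m/m!)$.

In (iii), $E_{h_z}=(\mathbf e_3-z_3z)h_z$ and $\operatorname{curl}E_{h_z}=i(z\times\mathbf e_3)h_z$. The first case of Lemma 2.2 applies if $y\ne0$, and the second if $y=0$.

To see that $A$ determines $D$, we use singular sources as in [4, Chapter 5]. Let $\Phi_x$ be the outgoing fundamental solution of the Helmholtz equation with pole $x$. Suppose $A_1=A_2$. Two applications of Rellich's lemma give $\mathcal A_1(\Phi_x,\Phi_y)=\mathcal A_2(\Phi_x,\Phi_y)$ for $x,y$ in the unbounded component $G$ of the common exterior.

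If $D_1\ne D_2$, we may assume that some point of $\partial G\cap\partial D_1$ lies outside $\overline{D_2}$. Let $x$ approach it along the normal, at distance $l$. Then $\mathcal A_2(\Phi_x,\Phi_x)$ stays bounded. On the other hand, $\|E_{\Phi_x}\|_{D_1}\ge cl^{-3/2}$, $\|\operatorname{curl}E_{\Phi_x}\|_{D_1}\le Cl^{-1/2}$, and $\Phi_x-\bar\Phi_x$ is smooth. So $|\mathcal A_1(\Phi_x,\Phi_x)|\to\infty$ by Lemma 2.2, a contradiction. ∎

## 3. Inverse acoustic scattering with phaseless far-field data

A subscript $j$ marks the quantities belonging to the obstacle $D_j$.

**Theorem 3.1.** *Let $D_1,D_2$ be obstacles, both sound-soft or both sound-hard, and let $D_1$ be a body of revolution. Suppose that at one wave number*
$$|u_1^\infty(\hat x,d)|=|u_2^\infty(\hat x,d)|$$
*for all $(\hat x,d)$ in a nonempty open subset of $\mathbb S^2\times\mathbb S^2$. Then $D_2$ is a translate of $D_1$.*

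We take the axis of $D_1$ as the $x_3$-axis. By analyticity, the hypothesis says that
$$A_1(z,w)\overline{A_1(\bar z,\bar w)}=A_2(z,w)\overline{A_2(\bar z,\bar w)}\quad\text{on }\Sigma^2.\tag{3.1}$$
We assume (3.1) throughout this section. It is preserved when $D_2$ is translated. The next four lemmas use only Lemma 2.1 and the expansion (2.6). For the facts on entire functions we refer to [10].

**Lemma 3.2.** *After a translation, $D_2$ is a body of revolution about the $x_3$-axis.*

*Proof.* The function $\Pi$ in (3.1) is invariant under $(z,w)\mapsto(Q_\phi z,Q_\phi w)$. Consider a complex line $(z+\lambda\zeta,w+\lambda\zeta')$ in $\Sigma^2$ with $\Pi(z,w)\ne0$. On this line the functions $A_2^\phi=A_2(Q_\phi\cdot,Q_\phi\cdot)$ have exponential type and depend continuously on $\phi$. Their zeros lie in the discrete zero set of $\Pi$. By Hurwitz's theorem, these zeros and their multiplicities do not depend on $\phi$. By Hadamard's theorem,
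$$L=\big(\partial_\phi A_2^\phi|_{\phi=0}\big)/A_2$$
is therefore affine on every such line.

Parametrize $\Sigma$ locally by $z=(1-pq,\,i(1+pq),\,p+q)/(p-q)$. The coordinate curves are lines with affine parameter $1/(p-q)$. So $(p-q)L$ is affine in each of $p$ and $q$, which means that $L$ is affine in $z$. The same holds for $w$. Lines on which both variables move exclude terms bilinear in $z,w$, because the null directions span $\mathbb C^3$. As $L$ is symmetric, and imaginary at real points, we obtain
$$L=i\alpha_0+i\alpha\cdot(z+w),\qquad\alpha_0\in\mathbb R,\ \alpha\in\mathbb R^3.$$

Integration over $0\le\phi\le2\pi$ gives $\alpha_0+\alpha_3(z_3+w_3)\in\mathbb Z$ wherever $A_2\neq0$, so $\alpha_3=0$. For real $d\perp\mathbf e_3$, the number $A_2^\phi(-d,d)=e^{i\alpha_0\phi}A_2(-d,d)$ has positive imaginary part for all $\phi$, so $\alpha_0=0$.

Translating $D_2$ by $x_*$ adds $x_*\times\mathbf e_3$ to $\alpha$, so we can arrange $L=0$. Then $D_2$ and all its rotations have the same amplitude, and hence coincide. ∎

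**Lemma 3.3.** *We have $f_1g_2=f_2g_1$, or equivalently*
$$g_1(f_1-f_2)=f_1(g_1-g_2).\tag{3.2}$$

*Proof.* We use the following fact twice.

(∗) *An entire function of order exactly $1/2$ cannot divide a nonzero entire function of order at most $1/4$.*

Indeed, by Hadamard's theorem its zeros have exponent of convergence $1/2$.

Put $p_j=f_j-ig_j$ and $\check F(t,a,b)=F(t,-a,-b)$. Then (3.1) reads
$$(p_1+ig_1)(\check p_1-i\check g_1)=(p_2+ig_2)(\check p_2-i\check g_2).\tag{3.3}$$
Let $P_j(t)=p_j(t,0,0)$ and $G_j(t)=g_j(t,0,0)$. For real $t$ these are the real and imaginary parts of $f_j(t,0,0)$. By (3.3),
$$(P_1+P_2)(P_1-P_2)=G_2^2-G_1^2 .$$
By Lemma 2.1, $P_1+P_2$ has order exactly $1/2$. So (∗) gives $P_1=P_2=:P$ and $G_1^2=G_2^2$. Since $G_j(1/2)>0$ by Lemma 2.1(i), we get $G_1=G_2=:G\not\equiv0$.

Fix $(a_0,b_0)$, set $(a,b)=(\varepsilon a_0,\varepsilon b_0)$, and expand in formal powers of $\varepsilon$. The operation $F\mapsto\check F$ becomes $\varepsilon\mapsto-\varepsilon$. Let
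$$\rho=g_2/g_1=1+O(\varepsilon),\qquad V=p_2-\rho p_1=O(\varepsilon).$$
Their coefficients are entire functions of $t$ divided by powers of $G$. For $\rho$, the numerators have order at most $1/4$. Equation (3.3) becomes
$$(1-\rho\check\rho)(p_1+ig_1)(\check p_1-i\check g_1)=\rho(p_1+ig_1)\check V+\check\rho(\check p_1-i\check g_1)V+V\check V .$$

Suppose that $V$ has a first nonzero term $V_n\varepsilon^n$. The right-hand side then begins with $2PV_n\varepsilon^n$ if $n$ is even, and with $-2iGV_n\varepsilon^n$ if $n$ is odd. Hence $1-\rho\check\rho$ begins with a nonzero term $U_n\varepsilon^n$. This series is even, so $n$ is even. Thus $U_n(P^2+G^2)=2PV_n$, that is,
$$P\,(2V_n-U_nP)=U_nG^2 .$$
After multiplication by a power of $G$, this contradicts (∗). Therefore $V=0$, which is the assertion. ∎

**Lemma 3.4.** *After a further translation along the axis, $D_1$ and $D_2$ have the same convex hull.*

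*Proof.* Fix $y=\pm1$, let $\varrho\ge0$ vary in a bounded set, and evaluate (2.6) at $(t_\tau,i\tau y,i\tau y)$. There $\xi,\xi'>0$, and the larger of them is comparable to $\tau^2$. All terms of $g_j$ are nonnegative. By Lemma 2.1(ii), for each $\kappa>0$ the terms with $m\ge\kappa\tau$ have a sum that decays faster than any exponential in $\tau$.

Choose $m_j$ with $I_{j,m_j}(0,0)>0$. The product $I_{1,m_1}I_{2,m_2}$, taken at $(i\tau y,i\tau y)$, is a nonzero entire function of $\tau$ of exponential type. It is therefore at least $e^{-C\tau}$ along a sequence $\tau\to+\infty$. Along this sequence $g_1,g_2\ge e^{-C\tau}$, so the terms with $m<\kappa\tau$ dominate.

Changing $\varrho$ alters each of these terms by a factor between $C^{-\kappa\tau}$ and $C^{\kappa\tau}$. Since $\kappa$ is arbitrary, $\log(g_2/g_1)$ changes by $o(\tau)$. By Lemmas 3.3 and 2.1(iii), $S_2(\varrho,y)-S_1(\varrho,y)$ does not depend on $\varrho$.

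By (3.1), the product $|f_j(t_\tau,i\tau y,i\tau y)f_j(t_\tau,-i\tau y,-i\tau y)|$ does not depend on $j$. So $S_2-S_1$ is odd in $y$. By homogeneity it is a constant multiple of $y$, which a translation along the axis removes. ∎

From now on $\overline{D_1}$ and $\overline{D_2}$ have a common convex hull $K$, and hence a common $r_0$. Let $Z$ be the closure of their symmetric difference. We must show that $Z$ is empty.

**Lemma 3.5.** *Suppose that for all $m$, and all $(a,b)$ in a complex neighbourhood of $(0,0)$,*
$$|A_{1,m}(a,b)-A_{2,m}(a,b)|\le Ce^{-cm}r_0^{2m}.\tag{3.4}$$
*Then $D_1=D_2$.*

*Proof.* In that neighbourhood $|f_1-f_2|\le Ce^{(2r_0-c)\sqrt t}$ for $t>0$. Suppose $g_1\not\equiv g_2$. Expand (3.2) in $\varepsilon$ as above, along a line on which $g_1-g_2\not\equiv0$.

Let $U(t)$ be the first nonzero coefficient of $g_1-g_2$, and let $V(t)$ be the corresponding coefficient of $f_1-f_2$. Then $(P+iG)U=GV$. By Lemma 2.1(iii), $U(t)\to0$ as $t\to+\infty$. An entire function of order less than $1/2$ that is bounded on a ray is constant. So $U=0$, a contradiction.

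Thus $g_1=g_2$. Then $f_1=f_2$ by (3.2), and $D_1=D_2$. ∎

To verify (3.4) we study the high modes. Recall from [15] that $\mathcal J_m(s)=\prod_l(1-s/j_{m,l}^2)$, where $j_{m,l}>m$ and $\sum_lj_{m,l}^{-2}=1/(4m+4)$. Hence $|\mathcal J_m'/\mathcal J_m|\le1/(2m)$ for $|s|\le m^2/2$.

Let $\delta<1/(2R)$, let $m$ be large, and let $|a|\le\delta m$. Then $\varphi_{m,a}=r^me^{\ell_a}$ on $B$, where $\ell_a$ is real for imaginary $a$, and
$$|\ell_a-iax_3|\le C\frac{1+|a|^2}{m},\qquad|\nabla\ell_a|\le C(1+|a|),\qquad|\partial_a\ell_a|\le C.\tag{3.5}$$
Put $N_m(a,b)=m^2\int_Dr^{-2}|\varphi_{m,a}\varphi_{m,b}|\,dx$.

**Lemma 3.6.** *There is $\delta\in(0,1)$ such that the following hold for $D=D_1,D_2$, for large $m$, and for $|a|,|b|\le\delta m$.*

*(i) $|A_m|\le CN_m$. If $|\operatorname{Re}a|,|\operatorname{Re}b|\le\delta$, then also $|A_m|\ge cN_m$ and $|\arg(\sigma A_m)|\le\pi/10$.*

*(ii) For each neighbourhood $U\subset B$ of $Z$ and each $c_0>0$ there is $c>0$ with the following property. If $r^{-2}|\varphi_{m,a}\varphi_{m,b}|$ is at most $M$ on $D_1\cup D_2$ and at most $e^{-c_0m}M$ on $U$, then $|A_{1,m}-A_{2,m}|\le Ce^{-cm}M$.*

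*(iii) For $|a|,|b|\le2$ there is a function $\widehat A_\lambda(a,b)$, holomorphic in $(\lambda,a,b)$ for $\operatorname{Re}\lambda$ large and $|\operatorname{Im}\lambda|<\frac12\operatorname{Re}\lambda$, such that*
$$|\widehat A_\lambda|\le|\lambda|^Cr_0^{2\operatorname{Re}\lambda},\qquad|A_m-\widehat A_m|\le Ce^{-cm}r_0^{2m}.$$

*Proof.* We conjugate by weights in the manner of Combes and Thomas [5]. A function of index $\pm m$ satisfies $\|v\|\le(R/m)\|\nabla v\|$ on $D$ and on $\Omega$. Let $q^0_D,q^0_\Omega$ be obtained from $q_D,q_\Omega$ by dropping the zeroth-order terms and replacing $\Lambda_l$ by $\operatorname{Re}\Lambda_l$. These forms are real, and on functions of index $\pm m$ they are bounded and coercive uniformly in $m$.

Let $W$ be smooth, rotation invariant and zero-free on $\overline B$. Assume that it is constant near $\partial B$ and that $|\nabla W|\le\vartheta m|W|$. For $q=q_D,q_\Omega$ and functions of indices $m$ and $-m$,
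$$|q(Wv,\psi/W)-q^0(v,\psi)|\le(C\vartheta+o(1))\|\nabla v\|\,\|\nabla\psi\|\qquad(m\to\infty).\tag{3.6}$$

Fix real $H^1$ extension operators from $D$ and from $\Omega$ to $B$. By averaging, we may assume that they commute with rotations. Use the first to lift the Dirichlet data in (2.2), and the second to extend the test functions in the sound-hard case. Let $\mathsf L\psi$ solve the resulting problem with $q^0$ in place of $q$ and $\psi$ in place of $h$. The operator $\mathsf L$ is bounded uniformly in $m$ and commutes with complex conjugation.

Now replace the test functions in (2.2) by their quotients by $W$. For small $\vartheta$ and $h$ of index $\pm m$, the Lax–Milgram lemma and (3.6) give
$$\big\|\nabla\big(v/W-\mathsf L(h/W)\big)\big\|_\Omega\le(C\vartheta+o(1))\|\nabla(h/W)\|_D,\qquad\|\nabla(v/W)\|_\Omega\le C\|\nabla(h/W)\|_D.\tag{3.7}$$
All cutoffs below are rotation invariant with values in $[0,1]$. Fix $\chi_0\in C_c^\infty(B)$ equal to $1$ near $K$.

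(i) Take $W=\exp(\chi_0(\ell_b-\ell_a)/2)$, so that $\vartheta=O(\delta)$. On $D$,
$$\psi:=h^+_{m,b}/W=r^me^{(\ell_a+\ell_b)/2}e^{im\theta},\qquad\psi':=Wh^-_{m,a}=r^me^{(\ell_a+\ell_b)/2}e^{-im\theta}.$$
Both $\|\nabla\psi\|_D^2$ and $\|\nabla\psi'\|_D^2$ are comparable to $N_m$. Apply (3.7) with the weights $W$ and $1/W$. Then (2.3) and (3.6) give
$$\sigma A_m=q_D^0(\psi,\psi')+q_\Omega^0(\mathsf L\psi,\mathsf L\psi')+O(\delta)N_m,$$
which proves the upper bound.

If $|\operatorname{Re}a|,|\operatorname{Re}b|\le\delta$, then $\psi'=\bar\psi\,e^{i\operatorname{Im}(\ell_a+\ell_b)}$, and (3.5) gives $\|\nabla(\psi'-\bar\psi)\|_D\le C\delta N_m^{1/2}$. So $\sigma A_m$ differs by $O(\delta)N_m$ from a real number that is at least $\|\nabla\psi\|_D^2$. This proves (i) for small $\delta$.

(ii) Choose cutoffs $\chi,\chi_1$ supported in $U\cap\{\chi_0=1\}$, with $\chi=1$ near $Z$ and $\chi_1=1$ near $\operatorname{supp}\chi$. Let $u_1$ be the total field of $h^+_{m,b}$ for $D_1$, and let $u_2$ be that of $h^-_{m,a}$ for $D_2$. The obstacles agree on the support of $1-\chi$, so Green's formula gives
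$$A_{1,m}-A_{2,m}=\int_{\partial B}(u_1\partial_\nu u_2-u_2\partial_\nu u_1)=-\int_{B\setminus D_1}\nabla\chi\cdot(u_1\nabla u_2-u_2\nabla u_1).\tag{3.8}$$

Apply (3.7) with the weights $W^{\pm1}e^{-\kappa m\chi_1}$, where $\kappa\le c_0/2$ is small. By hypothesis, the weighted norms of the incident fields are at most $CmM^{1/2}$. So on $\operatorname{supp}\nabla\chi\setminus D_1$ the $H^1$ norms of $u_1/W$ and $Wu_2$ are at most $Cme^{-\kappa m}M^{1/2}$. Inserting this in (3.8) proves (ii).

(iii) For functions $Ve^{im\theta}$ and $V'e^{-im\theta}$, the volume integrals in $q_D,q_\Omega$ are
$$\int\big(\nabla V\cdot\nabla V'+(m^2r^{-2}-1)VV'\big).$$
They are defined on the space of rotation invariant $V$ with $\nabla V,\,V/r\in L^2$, which does not depend on $m$. Replace $m$ by $\lambda$ here and in $\varphi_{m,a}$, and omit the term containing $\Lambda$.

In the stated sector $\operatorname{Re}\lambda^2\ge c|\lambda|^2$. So the modified problem (2.2) is coercive, and its solution is holomorphic in the parameters. Define $\widehat A_\lambda$ by (2.3). Its bound follows because $\varphi_{\lambda,a}$ has norm at most $C|\lambda|r_0^{\operatorname{Re}\lambda}$ on $D$.

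For $\lambda=m$, the true scattered field solves the modified problem up to the functional $\psi\mapsto\int_{\partial B}\psi\,\Lambda v$. By (3.7) with $W=e^{-\kappa m(1-\chi_0)}$, this functional has norm $O(e^{-cm}r_0^m)$. This gives the last estimate. ∎

We now find circles near which the obstacles agree.

**Lemma 3.7.** *(i) Suppose that $r+\beta x_3$ attains its maximum over $\overline{D_1}$ on a single circle $\Gamma$ of positive radius, and that the meridian curve of $\partial D_1$ has nonzero curvature there. Then $\Gamma\cap Z=\emptyset$.*

*(ii) There are arbitrarily small $\eta>0$ and circles $\Gamma^\pm\subset\partial D_1\setminus Z$, of radii $r^\pm$, such that*
$$L^\pm(x)=\frac{1+\sqrt{1-(\eta r^\pm)^2}}{r^\pm}\,r\mp\eta x_3$$
*attains its maximum over $K$ only on $\Gamma^\pm$. Here $r^\pm\to r_0$ as $\eta\to0$.*

*Proof.* (i) Near $\Gamma$ the normal of the meridian curve turns strictly monotonically. So every point of $\partial D_1$ near $\Gamma$ is the unique maximizer over $K$ of some linear function. Such points are extreme points of $K$ and therefore lie on $\partial D_2$. As $\partial D_2$ is an embedded surface, the two boundaries coincide near $\Gamma$. Both obstacles lie on the inner side of $\partial K$, so they agree there.

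(ii) Fix a sign. Call a small $\beta>0$ *regular* if $r\mp\beta x_3$ satisfies the hypothesis of (i), and let $r(\beta)$ be the radius of its circle. The maximizing circle fails to be unique only for countably many $\beta$. Zero curvature occurs only for a null set of $\beta$, by Sard's theorem for the $C^1$ normal map of the meridian curve. Thus the regular values form an open set of full measure.

On this set $r(\beta)$ is continuous and nonincreasing, and it tends to $r_0$ as $\beta\to0$. Put
$$\eta(\beta)=\frac{k(\beta)}{r(\beta)},\qquad k(\beta)=\frac{2\beta}{1+\beta^2}.$$
For $\eta=\eta(\beta)$ and $r^\pm=r(\beta)$, the function $L^\pm$ is a positive multiple of $r\mp\beta x_3$.

For $\beta<\beta'$ we have $\eta(\beta')-\eta(\beta)\ge(k(\beta')-k(\beta))/r_0$. So for small $\beta_0$, the regular values in $(0,\beta_0)$ are mapped onto an open set of measure at least $k(\beta_0)/r_0$. This set is contained in $(0,\frac32k(\beta_0)/r_0)$. The sets obtained for the two signs must therefore intersect. ∎

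**Lemma 3.8.** *For $|a|,|b|\le\delta/2$ and large $t>0$,*
$$|g_1-g_2|\le e^{-ct^{1/4}}|g_1|.\tag{3.9}$$

*Proof.* **Step 1: the estimate for large imaginary $a,b$.** Take a small $\eta$ from Lemma 3.7. For $0<r<1/\eta$ define
$$\omega(r)=2+2\log r+\int_0^{\eta r}\frac{\sqrt{1-s^2}-1}{s}\,ds .$$
Then $\omega'(r)=(1+\sqrt{1-\eta^2r^2})/r$, so $\omega$ is concave. Put
$$\gamma^\pm=\omega(r^\pm)-r^\pm\omega'(r^\pm),\qquad\Psi^\pm(\mu,x)=\mu\,\omega(r/\mu)-\gamma^\pm\mu\mp\eta x_3,\qquad M^\pm=\max_KL^\pm .$$
By concavity $\Psi^\pm\le L^\pm$, with equality for $\mu=1$ and $x\in\Gamma^\pm$. By Lemma 3.7, $L^\pm\le M^\pm-c$ on a neighbourhood of $Z$. As $\eta\to0$, we have $M^\pm\to2$ and $\gamma^\pm\to2\log r_0$.

Let $n$ be a large real number, and let $\kappa\in(0,\eta/2)$ be chosen below. Consider the points
$$t=4e^{-\gamma^+-\gamma^-}n^4,\qquad a=iy,\qquad b=\varepsilon-iy,\qquad|y-\eta n|\le\kappa n,\quad|\varepsilon|\le\delta,\tag{3.10}$$
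with $y$ real and $\varepsilon$ complex. Here one of $\xi,\xi'$ is $t+O(1)$ and the other is $O(1)$.

By Lemma 2.1(ii), the $m$-th term of $g_j$ is at most $Ce^{C\eta n}(Cn)^{4m}/m!^4$, with $C$ independent of $\eta$. Put $\mu_0=2\eta/\delta$ and fix a large $\mu_1$. If $\eta$ is small, the terms with $m/n\notin[\mu_0,\mu_1]$ have sum at most $e^n$, and $M^++M^->3$. Fix such an $\eta$.

Let $\mu=m/n\in[\mu_0,\mu_1]$. Then $|a|,|b|\le\delta m$ and $\xi^m+\xi'^m=t^m(1+o(1))$. Write $a^+=a$, $a^-=b$ and
$$B^\pm_{j,m}(s)=\frac{n^{2m}e^{-\gamma^\pm m}}{m!^2}A_{j,m}(s,a^\pm),\qquad-1\le s\le1 .$$
By (2.7),
$$\frac{t^m}{m!^2}I_{j,m}(a,b)=\frac1{8\pi}\int_{-1}^1B^-_{j,m}\overline{B^+_{j,m}}\,(1-s^2)^m\,ds.\tag{3.11}$$

The Carlini–Debye formula [15, Chapter VIII] gives, uniformly for $0\le u\le1/2$,
$$\frac1m\log\mathcal J_m(m^2u^2)\longrightarrow\int_0^u\frac{\sqrt{1-s^2}-1}{s}\,ds .$$
With Stirling's formula and (3.5), this yields, uniformly on $B$ for large $n$,
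$$\frac{n^{2m}e^{-\gamma^\pm m}}{m!^2}|\varphi_{m,s}\varphi_{m,a^\pm}|=\exp\big(n\Psi^\pm(\mu,x)+O(\kappa n)\big).$$
The factor $r^{-2}$ in Lemma 3.6 is harmless, since $r^{2m-2}$ is negligible near the axis. Parts (i) and (ii) of that lemma give
$$|B^\pm_{j,m}|\le e^{n(M^\pm+C\kappa)},\qquad|B^\pm_{1,m}-B^\pm_{2,m}|\le e^{n(M^\pm-c+C\kappa)},$$
with $c,C$ independent of $\kappa$. Hence $|g_1-g_2|\le e^{n(M^++M^--c+C\kappa)}$.

We also need a lower bound for $g_1$. By (3.5), $N_m(s,a^\pm)$ is comparable to $N_m(0,a^\pm)$. So the range $|s|>\delta$ makes a relatively negligible contribution to (3.11). For $|s|\le\delta$, the integrand has argument at most $\pi/5$ in modulus, by Lemma 3.6(i). Thus all terms with $m/n\in[\mu_0,\mu_1]$ lie in the sector $|\arg|\le\pi/3$ and cannot cancel.

Since $\Gamma^\pm\subset\overline{D_1}$, the term $m=\lfloor n\rfloor$ gives $|g_1|\ge e^{n(M^++M^--C\kappa)}$. Fixing $\kappa$ small, we obtain $|g_1-g_2|\le e^{-cn}|g_1|$. By (3.2),
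$$|f_1-f_2|\le e^{-cn}|f_1|\quad\text{at the points (3.10)}.\tag{3.12}$$

**Step 2: return to bounded $a,b$.** Keep $t$ and $\varepsilon$ fixed. Let $a$ range over the disc $|a|\le n$, with $b=\varepsilon-a$. For a small $c_1>0$, the terms of $f_j$ with $m<c_1n^2$ have sum at most $e^{r_0\sqrt t}$, by Lemma 2.1(ii).

For $m\ge c_1n^2$, the first bound in (3.5) gives $|\varphi_{m,a}\varphi_{m,b}|\le Cr^{2m}$, because $a+b$ is bounded. So $|A_{j,m}|\le Cm^2r_0^{2m}$. Summing over $m$, we find $|f_j|\le n^Ce^{2r_0\sqrt t}$ on the whole disc.

By (3.12), $f_1-f_2$ satisfies this bound with an extra factor $e^{-cn}$ on the segment $a=iy$, $|y-\eta n|\le\kappa n$. After scaling by $n$, both the disc and the segment are fixed. The two-constants theorem therefore gives
$$|f_1-f_2|\le e^{-cn}e^{2r_0\sqrt t}\qquad\text{for }|a|,|b|\le\delta/2 .$$

For these $a,b$, Lemma 3.6(i) shows that the numbers $\sigma A_{1,m}$ lie in a fixed acute sector for large $m$. Also $N_m\ge m^{-C}r_0^{2m}$. Hence $|f_1|\ge t^{-C}e^{2r_0\sqrt t}$, and so $|f_1-f_2|\le e^{-cn}|f_1|$. A second use of (3.2) gives (3.9). ∎

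**Lemma 3.9.** *For $|a|,|b|\le1$,*
$$|I_{1,m}(a,b)-I_{2,m}(a,b)|\le Ce^{-cm}\frac{r_0^{4m}}{4^mm!^2}.$$

*Proof.* Write $I_{j,m}=\iota_{j,m}r_0^{4m}/(4^mm!^2)$ and $\Xi_j(T)=\sum_m\iota_{j,m}T^m/m!^4$. By (2.7) and Lemma 3.6(i), $|\iota_{j,m}|\le C(m+1)^4$ for $|a|,|b|\le2$. So $|\Xi_j(T)|\le e^{(4+o(1))|T|^{1/4}}$. For large $|t|$ we have $g_j=\Xi_j(r_0^4\xi/4)+O(1)$, where $\xi=t+O(1/t)$ is the larger root.

Let $|a|,|b|\le\delta/2$. We claim that, uniformly for large $|T|$,
$$|\Xi_1(T)-\Xi_2(T)|\le e^{(4-c)|T|^{1/4}}.\tag{3.13}$$
Apply the Phragmén–Lindelöf principle to $g_1-g_2$ in the upper and lower half-planes, using Lemma 3.8 on the positive axis. This gives (3.13) in some sector $|\arg T|\le\alpha_0$, with $0<\alpha_0<1$.

Outside this sector we show that each $\Xi_j$ satisfies the bound by itself. By (2.7) and Lemma 3.6(iii), $\iota_{j,m}=\hat\iota(m)+O(e^{-cm})$, where
$$\hat\iota(\lambda)=\frac{r_0^{-4\lambda}}{8\pi}\int_{-1}^1\widehat A_\lambda(s,b)\,\overline{\widehat A_{\bar\lambda}(s,-\bar a)}\,(1-s^2)^\lambda\,ds$$
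is holomorphic and polynomially bounded. The errors $O(e^{-cm})$, and any finite number of terms, contribute at most $e^{(4-c)|T|^{1/4}}$.

Let $\alpha=\arg T\in[\alpha_0,2\pi-\alpha_0]$. For a fixed large $m_1$, the residue theorem gives Lindelöf's formula
$$\sum_{m>m_1}\hat\iota(m)\frac{T^m}{m!^4}=\int\hat\iota(\lambda)\frac{|T|^\lambda}{\Gamma(1+\lambda)^4}\,\frac{e^{i\alpha\lambda}}{e^{2\pi i\lambda}-1}\,d\lambda .$$
The contour consists of the two rays from $m_1+\frac12$ with slopes $\pm\alpha_0/4$. For $\lambda=x+iy$ on the contour, the last factor is $O(e^{-\alpha_0|y|})$. Moreover,
$$\frac{\Gamma(1+x)^4}{|\Gamma(1+\lambda)|^4}=\prod_{l\ge1}\Big(1+\frac{y^2}{(x+l)^2}\Big)^2\le e^{2y^2/x}\le e^{\alpha_0|y|/2}.$$
So the integral is bounded by
$$C\int_1^\infty x^C\frac{(e^{-\alpha_0^2/8}|T|)^x}{\Gamma(1+x)^4}\,dx\le e^{(4-c)|T|^{1/4}}.$$
This proves (3.13).

Cauchy's estimate on $|T|=m^4$ now gives $|\iota_{1,m}-\iota_{2,m}|\le Ce^{-cm}$ for $|a|,|b|\le\delta/2$. The three-circles theorem extends this to $|a|,|b|\le1$. ∎

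*Proof of Theorem 3.1.* Fix a large $m$ and put $\Theta_m=r_0^{2m}/(4^mm!^2)$. Let $F_j$ be the operator on $L^2((-1,1),\varpi_m\,ds)$ with kernel $A_{j,m}(-a,b)$. Write $F_j=X_j+iY_j$ with $X_j,Y_j$ self-adjoint.

The kernel of $Y_j$ is $I_{j,m}(-a,b)$, and (2.7) says that $Y_j=F_j^*F_j$. So $1+2iF_j$ is an isometry. As $F_j$ is compact, this isometry is unitary. Hence $F_j$ is normal, $0\le Y_j\le1$, and
$$X_j^2=Y_j-Y_j^2.$$
By Lemma 3.9, $\|Y_1-Y_2\|\le Ce^{-cm}\Theta_m^2$. Therefore $\|X_1^2-X_2^2\|\le Ce^{-cm}\Theta_m^2$.

For a density $\psi$, the field $h=\int h^+_{m,b}\psi(b)\varpi_m(b)\,db$ has index $m$, and $\langle F_j\psi,\psi\rangle=\mathcal A_j(\bar h,h)$. By (2.4), $\sigma X_j\ge0$ when $m\ge R$.

Nonnegative operators satisfy $\|X-X'\|\le\|X^2-X'^2\|^{1/2}$. Indeed, if $\kappa^2=\|X^2-X'^2\|$, then $X^2\le(X'+\kappa)^2$, and the square root is operator monotone. We conclude that
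$$\|F_1-F_2\|\le Ce^{-c_2m}\Theta_m\qquad\text{for some }c_2>0.$$

It remains to pass to the kernels. Let $a,b$ be real with $|a|,|b|\le s_0$. Test $F_1-F_2$ with the indicator functions of intervals of length $l=e^{-c_2m/3}$ centred at $-a$ and $b$. By Lemma 3.6(i) and Cauchy's estimate, the kernels have Lipschitz constant $O(m^2r_0^{2m})$. Hence
$$|A_{1,m}(a,b)-A_{2,m}(a,b)|\le Cr_0^{2m}\Big(e^{-c_2m}l^{-1}(1-4s_0^2)^{-m}+m^2l\Big).$$
For small $s_0$ this is (3.4) on a real square.

Since $|A_{j,m}|\le Cm^2r_0^{2m}$ for complex $|a|,|b|\le1$, the two-constants theorem in each variable extends (3.4) to a complex neighbourhood of $(0,0)$. Lemma 3.5 gives $D_1=D_2$. ∎

**Remark 3.10.** (i) The axis need not be known in advance. The proof of Lemma 3.2 shows that any obstacle with rotation invariant phaseless data is a body of revolution. So the symmetry hypothesis can be checked from the data.

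(ii) The data distinguish a body of revolution from its point reflection, unless the two are translates. The twin-image ambiguity of Fourier phase retrieval does not occur here.

## 4. Inverse electromagnetic scattering with phaseless far-field data

We use the notation of Section 2.2. Both the incident polarization and the measured component are given by the single vector $\mathbf e_3$.

A body of revolution has a *nondegenerate equator* if its distance from the axis is greatest on a single circle, where the meridian curve has nonzero curvature. This condition is open and dense among $C^2$ bodies of revolution. It does not require convexity.

**Theorem 4.1.** *Let $D_1,D_2$ be perfectly conducting obstacles. Let $D_1$ be a body of revolution with axis parallel to $\mathbf e_3$ and a nondegenerate equator. Suppose that at one wave number*
$$|\mathbf e_3\cdot E_1^\infty(\hat x,d)|=|\mathbf e_3\cdot E_2^\infty(\hat x,d)|$$
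*on a nonempty open subset of $\mathbb S^2\times\mathbb S^2$. Then $D_2$ is a translate of $D_1$.*

*Proof.* By Lemma 2.3, Lemmas 3.2–3.5 apply. After translations, both obstacles are bodies of revolution about the $x_3$-axis with the same convex hull. By Lemma 3.7(i) with $\beta=0$, the set $Z$ is a compact subset of the cylinder $\mathcal C=\{r<r_0,\ |x_3|<R\}$. It remains to verify (3.4).

Choose rotation invariant cutoffs $\chi,\chi_1\in C_c^\infty(\mathcal C)$, with $\chi=1$ near $Z$ and $\chi_1=1$ on $\operatorname{supp}\chi$. Let $|a|,|b|\le1$. Let $E_1$ be the total field generated by $h^+_{m,b}$ for $D_1$, and let $E_2$ be that generated by $h^-_{m,a}$ for $D_2$. By well-posedness, their $H(\operatorname{curl})$ norms on $\mathcal C\setminus\overline{D_j}$ are at most $m^Cr_0^m$.

Put $\psi=e^{\kappa m\chi_1}-1$. Testing the equation for $E=E_j$ with $\psi^2\bar E$ gives
$$\|\operatorname{curl}(\psi E)\|^2=\|\psi E\|^2+\|\nabla\psi\times E\|^2 .$$
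Also $\operatorname{div}(\psi E)=\nabla\psi\cdot E$ and $|\nabla\psi|\le C\kappa m(\psi+1)$. The Cartesian components of $E$ contain only indices of modulus at least $m-1$. So (2.8) yields
$$m\|\psi E\|\le C\|\nabla(\psi E)\|\le C(1+\kappa m)\|\psi E\|+C\kappa m\|E\|_{\mathcal C\setminus D_j}.$$
For small $\kappa$ and large $m$, the first term on the right can be absorbed. Hence $\|E_j\|_{\operatorname{supp}\chi\setminus D_j}\le m^Ce^{-\kappa m}r_0^m$.

As in (3.8),
$$A_{1,m}-A_{2,m}=-\int_{\mathcal C\setminus D_1}\nabla\chi\cdot(E_1\times\operatorname{curl}E_2-E_2\times\operatorname{curl}E_1).$$
This gives (3.4), and Lemma 3.5 completes the proof. ∎

## 5. Conclusions

The differential cross section at any one frequency determines a sound-soft or sound-hard $C^2$ body of revolution up to translation, among all $C^2$ obstacles of the same type. For a perfectly conducting body of revolution with a nondegenerate equator, one polarization suffices.

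The case of two obstacles without symmetry is not settled here, because the gap between the orders $1/2$ and $1/4$ comes from rotation invariance. We have also assumed that the type of boundary condition is known. In the electromagnetic case we have not removed the condition on the equator: the high modes have no definite sign, so the square-root argument does not apply.
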